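\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\ }

\begin{document}
\title[A sharp criterion for the Boussinesq equations]{A sharp stability criterion for the Boussinesq equations with non-monotone temperature profiles}
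\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Boussinesq equations with vertical viscosity $\nu$ and no thermal diffusion, linearized around Couette flow and a temperature profile $T(y)$. Zillinger proved stability when $T'$ is $O(\nu^{1/3})$ in a weighted Wiener norm. We remove the smallness assumption. For sufficiently regular $T'$ of any size and sign, a Penrose-type condition on the inviscid Taylor--Goldstein equation is necessary and sufficient for $T$ and all nearby profiles to be stable at small viscosity. If this condition holds and $\inf T'<0$, the maximal amplification is of exact order $\nu^{-\frac13\sqrt{1-4\inf T'}}$.

We also find the size of the smallest unstable $T'$ in every space $W^{s,\infty}$. Up to constants it is $\nu^{(1-s)/3}$ for $0\le s<1$, $1/|\log\nu|$ for $s=1$, and $1$ for $s>1$.
\end{abstract}

\maketitle
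\tableofcontents

\section{Introduction}

A buoyant fluid with vertical viscosity $\nu\in(0,1]$ and no heat conduction is described by the Boussinesq equations
\begin{align*}
\p_t v+v\cdot\nabla v+\nabla p=\nu\p_y^2v+\theta e_2,\qquad
\p_t\theta+v\cdot\nabla\theta=0,\qquad \nabla\cdot v=0.
\end{align*}
We work on $\T\times\R$, where $\T=\R/2\pi\mathbb Z$. Couette flow $v=(y,0)$ and any real profile $\theta=T(y)$ form a steady state. The linearization around it reads
\begin{align}\label{eq:lin}
\begin{split}
\p_t\omega+y\p_x\omega&=\nu\p_y^2\omega+\p_x\theta,\\
\p_t\theta+y\p_x\theta&=-T'(y)\,\p_x\Delta^{-1}\omega .
\end{split}
\end{align}
Where $T'<0$, cold fluid lies over warm fluid, and the question is whether the shear prevents overturning. We allow complex solutions and measure them by
\begin{align*}
E_N(t)=\|\omega(t,x+ty,y)\|_{H^N}+\nu^{-1/3}\|\p_x\theta(t,x+ty,y)\|_{H^N}.
\end{align*}
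With this weight, $E_N(t)\lesssim E_N(0)$ uniformly in $\nu$ when $T=0$. For given $\nu$, we call $T$ \emph{stable} if $\sup_tE_0(t)\le CE_0(0)$ for some $C$ and all solutions. We call it \emph{exponentially unstable} if some solution with $0<E_0(0)<\infty$ has time dependence $e^{\lambda t}$, $\re\lambda>0$.

Most of the literature concerns affine, non-decreasing profiles. The linear inviscid problem is treated in \cite{YL,BCD,CN}. Nonlinear stability is proved in \cite{MSZ} without thermal diffusion, and in \cite{DWZ,ZZ,RW}, among others, with it. Enciso and Nualart \cite{EN} prove linear inviscid damping in a channel for a class of non-affine, stably stratified profiles.

The closest work is that of Zillinger \cite{Z}, who allows $T'$ to change sign. He proves that \eqref{eq:lin} is stable in $H^N$, with a loss of $\nu^{-2/3}$, under a hypothesis which implies
\begin{align}\label{eq:Z}
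\int(1+|\zeta|)^N|\widehat{T'}(\zeta)|\,d\zeta<\tfrac1{100}\nu^{1/3}.
\end{align}
He notes that affine profiles of any slope are stable, asks which general profiles are, and expects resonances to make some smallness necessary. We know of no later improvement of \eqref{eq:Z} for this problem.

We answer the question in terms of the Taylor--Goldstein equation
\begin{align*}
\psi''-k^2\psi+\frac{T'(y)}{(y-c)^2}\psi=0,\qquad k=1,2,\dots,\quad c\in\C_+=\{\im c>0\}.
\end{align*}
For bounded $T'$ the potential is integrable. Hence there are unique solutions with $e^{\pm ky}\psi_\pm\to1$ as $y\to\pm\infty$. The zeros of
\[
\cW_k(c)=\tfrac1{2k}(\psi_+\psi_-'-\psi_+'\psi_-)
\]
correspond to the unstable inviscid modes. Our condition is
\begin{align}\label{eq:P}\tag{P}
\inf_{k\ge1}\ \inf_{c\in\C_+}|\cW_k(c)|>0.
\end{align}
We write $\|\cdot\|_s$ for the norm of $W^{s,\infty}(\R)$. This space is $L^\infty$ for $s=0$ and the H\"older space for non-integer $s$.

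\begin{thm}\label{thm:main}
Let $1<\sigma<s$, $T'\in W^{s,\infty}$ and $T'\ge(1-\sigma^2)/4$.
\begin{enumerate}
\item[(i)] Suppose that \eqref{eq:P} holds. There is $\nu_0>0$ such that, for every integer $N\ge0$ with $T'\in W^{N+s,\infty}$,
\begin{align}\label{eq:main}
E_N(t)\le C_N\,\nu^{-\sigma/3}\log^N(2/\nu)\,E_N(0),\qquad t\ge0,\quad 0<\nu\le\nu_0,
\end{align}
where $C_N$ is independent of $\nu$. Moreover, \eqref{eq:P} persists under small $W^{s,\infty}$ perturbations of $T'$.
\item[(ii)] If $\cW_k(c)=0$ for some $k$ and $c\in\C_+$, then $T$ is exponentially unstable for all small $\nu$, with a growth rate tending to $k\im c$.
\item[(iii)] If \eqref{eq:P} fails, there are real $h\in C_c^\infty$, arbitrarily small in any given $W^{s',\infty}$, such that \textup{(ii)} applies to $T'+h$.
\end{enumerate}
Thus \eqref{eq:P} holds if and only if every profile whose derivative lies in some $W^{s,\infty}$ neighborhood of $T'$ is stable for all sufficiently small $\nu$.
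\end{thm}

Both the power of $\nu$ and the regularity index are optimal.

\begin{thm}\label{thm:sharp}
Let $\sigma>1$.
\begin{enumerate}
\item[(i)] Let $T'\in W^{s,\infty}$, $s>\sigma$, and $\inf T'=(1-\sigma^2)/4$. There is $C$ such that for every small $\nu$ some solution satisfies $\sup_tE_0(t)\ge C^{-1}\nu^{-\sigma/3}E_0(0)>0$.
\item[(ii)] Affine profiles have $\cW_k\equiv1$. However, there is $C_\sigma$ such that
\[
T'(y)=\tfrac14(1-\sigma^2)-C_\sigma n^{-\sigma}\cos(ny)
\]
is exponentially unstable whenever $n\ge3$ and $\nu\le n^{-3}$. So the equivalence in Theorem \ref{thm:main} fails for every $s<\sigma$.
\end{enumerate}
\end{thm}

Our last result gives the optimal smallness condition at each level of regularity.

\begin{thm}\label{thm:rough}
For $s\ge0$ and $\nu\in(0,1]$ let
\[
\delta_s(\nu)=\begin{cases}\nu^{(1-s)/3},&0\le s<1,\\ 1/\log(2/\nu),&s=1,\\ 1,&s>1.\end{cases}
\]
There is $C_s$, depending only on $s$, with the following properties.
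\begin{enumerate}
\item[(i)] If $\|T'\|_s\le C_s^{-1}\delta_s(\nu)$, then $T$ is stable. For $s>1$, \eqref{eq:main} holds with $\nu_0=1$. For $s\le1$,
\[
E_0(t)\le C_s(1+\nu^{-1/3}\|T'\|_0)E_0(0),
\]
and if also $T'\in W^{s',\infty}$ with $s'>N$, then
\[
E_N(t)\le C_{s,s',N}(1+\nu^{-1/3}\|T'\|_{s'})^{N+1}E_N(0).
\]
\item[(ii)] Some smooth profile with $\|T'\|_s\le C_s\delta_s(\nu)$ is exponentially unstable.
\end{enumerate}
\end{thm}

\begin{itemize}
\item For $s=0$, Theorem \ref{thm:rough} replaces \eqref{eq:Z} by a pointwise bound, and $E_0$ suffers no loss. For $s>1$ the smallness does not depend on $\nu$. Higher norms of $T'$ need only be finite, as anticipated in \cite{Z}. Remark \ref{rem:Z} covers the explicit constant in \eqref{eq:Z}.
\item Condition \eqref{eq:P} holds for slowly varying slopes of any amplitude and sign (Remark \ref{rem:slow}). By Theorem \ref{thm:main}(iii) it also holds if $\inf T'>\frac14$, since the Miles--Howard theorem \cite{M,H} excludes unstable modes when $T'\ge\frac14$.
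\item We do not decide whether a marginal profile, for which \eqref{eq:P} fails without a zero in $\C_+$, is itself stable. We do not treat the endpoint $s=\sigma$ or the nonlinear problem, and we do not claim that the logarithms in \eqref{eq:main} are needed.
\item Passing from a dispersion relation to time-domain bounds follows the linear theory of Landau damping \cite{P,MV}. Freezing $T'$ at the critical layer goes back to \cite{M} and is also used in \cite{EN}. The symmetrized variables in Lemma \ref{lem:affine} are adapted from \cite{BCD}, and their truncation at the dissipative scale from \cite{Z}.
\end{itemize}

The article is organized as follows.
\begin{itemize}
\item Section \ref{sec:model} reduces \eqref{eq:lin} to an integral equation, solves the affine case, and constructs the unstable examples.
\item Section \ref{sec:large} factors out the affine problem and bounds the remainder by a rank-one kernel. This yields Theorems \ref{thm:main} and \ref{thm:sharp}(i).
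\item Section \ref{sec:rough} proves stability for small rough profiles.
\end{itemize}

\subsection{Notation}
The Fourier transform is unitary, $x_+=\max(x,0)$, and $\check A(\eta)=A(-\eta)$. We write $c=a+i\gamma$. Implicit constants never depend on $\nu,k,c,t$ or on the parameters $\eps,L$ below.

We let $\|b\|_\cM$ be the total variation of the convolution kernel of the multiplier $b(-i\p)$. This norm is submultiplicative and invariant under translations and dilations of $b$, and $\|e^{-\gamma|\cdot|}\|_\cM=1$. By the Hausdorff--Young inequality and scaling,
\begin{align}\label{eq:mult}
\|b\|_\cM\lesssim_p\|b\|_{W^{1,p}}\quad(1<p\le2),\qquad
\|b\|_\cM^2\lesssim\|b\|_{L^2}\|b'\|_{L^2}.
\end{align}

Kernels act with respect to the finite measure $d\mu=d\eta/(1+\eta^2)$, that is, $Kf(\eta)=\int K(\eta,\xi)f(\xi)\,d\mu(\xi)$. We put $(A\otimes B)(\eta,\xi)=A(\eta)B(\xi)$. A non-negative kernel $\cR$, possibly plus the identity, \emph{majorizes} an operator $P$ if $|Pf|\le\cR|f|$ pointwise.

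For bounded continuous $K$ we use Fredholm's theory \cite{F}. The determinant
\[
\det(I+K)=\sum_{n\ge0}\frac1{n!}\int\det\big(K(\eta_i,\eta_j)\big)_{i,j\le n}\,d\mu^n
\]
is multiplicative. If it vanishes, $I+K$ has a bounded null function. Otherwise $(I+K)^{-1}=I-K^\#/\det(I+K)$, where $K^\#(\eta,\xi)$ is the same series with an additional row $\eta$ and column $\xi$. If $|K|\le\delta A\otimes B$, Hadamard's inequality bounds the $n$th integrand by $n^{n/2}\delta^n\prod_i(AB)(\eta_i)$, and similarly for $K^\#$. Hence
\begin{align}\label{eq:Had}
|\det(I+K)-1|\lesssim\delta,\qquad |K^\#|\lesssim\delta A\otimes B,
\end{align}
with constants depending only on upper bounds for $\delta$ and $\int AB\,d\mu$.

\section{An Integral Equation and Model Cases}\label{sec:model}

The $x$-average of $\omega$ solves the heat equation, and conjugation exchanges the modes $k$ and $-k$. We therefore fix $k\ge1$ and write
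\begin{gather*}
\omega=e^{ikx}w(t,z),\qquad \p_x\theta=e^{ikx}\rho(t,z),\\
z=ky,\qquad g(z)=T'(z/k),\qquad \eps=(\nu k^2)^{1/3}.
\end{gather*}
Then \eqref{eq:lin} becomes
\begin{align}\label{eq:mode}
(\p_t+iz-\eps^3\p_z^2)w=\rho,\qquad(\p_t+iz)\rho=-g\phi,\qquad\phi=(1-\p_z^2)^{-1}w .
\end{align}
For bounded $g$ this is a bounded perturbation of a contraction semigroup on $L^2\times L^2$. Solutions thus exist and grow at most exponentially.

\subsection{The Integral Equation}
Define
\[
G(\eta,\xi)=1_{\xi\ge\eta}\,e^{-\eps^3(\xi^3-\eta^3)/3},\qquad
m(\eta,\xi)=\int_{-\infty}^\xi G(\eta,\zeta)\,d\zeta,
\]
and put $m_\gamma=e^{-\gamma|\xi-\eta|}m$ and $M(\eta)=m(\eta,\infty)$. For $x\ge0$ we have $\frac13((\eta+x)^3-\eta^3)\ge\max(x^3/12,\,x\eta^2/4)$. Therefore
\begin{align}\label{eq:M}
G(\eta,\eta+x)\le e^{-\eps^3x^3/12},\qquad M(\eta)\le\min\Big(\frac3\eps,\frac4{\eps^3\eta^2}\Big).
\end{align}
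Also $m\le(\xi-\eta)_+$. Integrating the Fourier transform of \eqref{eq:mode} along characteristics gives
\begin{align*}
\hat w(t,\eta)&=F(t,\eta)-\int_0^tm(\eta,\eta+x)\,\widehat{g\phi}(t-x,\eta+x)\,dx,\\
F(t,\eta)&=G(\eta,\eta+t)\hat w(0,\eta+t)+m(\eta,\eta+t)\hat\rho(0,\eta+t).
\end{align*}
Let $u(c,\eta)=e^{ia\eta}\int_0^\infty e^{ict}\hat w(t,\eta)\,dt$, and define $f$ from $F$ in the same way. For large $\gamma$ we obtain
\begin{align}\label{eq:K}
u+Ku=f,\qquad K(\eta,\xi)=\big[m_\gamma(\eta,\xi-i\p_z)g\big](a).
\end{align}
Explicitly, $K=e^{ia(\eta-\xi)}K^\circ$ with
\[
K^\circ(\eta,\xi)=\frac1{2\pi}\int g(z)e^{-i(\eta-\xi)z}\Big(\int_0^\infty m(\eta,\eta+x)e^{i(c-z)x}\,dx\Big)dz .
\]
Two integrations by parts bound the inner integral by $2|z-c|^{-2}$. Hence $|K|\le\|g\|_0/\gamma$, and $K^\circ$ is continuous and holomorphic in $c\in\C_+$. These formulas also make sense for $\eps=0$ and for complex $g$. We define
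\[
D(g,c,\eps)=\det(I+K)=\det(I+K^\circ).
\]
This function is holomorphic in $c$ and tends to $1$ uniformly as $\gamma\to\infty$. It satisfies $D(g,a+i\gamma,\eps)=D(g(\cdot+a),i\gamma,\eps)$. If $\eps$ converges and $g$ converges boundedly and pointwise, then $D$ converges locally uniformly in $\C_+$.

\begin{lem}\label{lem:det}
We have $D(g,kc,0)=\cW_k(c)$. If $\eps>0$ and $D(g,c,\eps)=0$, then \eqref{eq:mode} has a non-zero solution $e^{-ict}(w,\rho)$ with $w,\rho\in L^2$.
\end{lem}

\begin{proof}
For $\eps=0$ we have $K^\circ=\frac1{2\pi}\int V(z)e^{-i(\eta-\xi)z}dz$ with $V=-g/(z-c)^2$. Since $\frac1{2\pi}\int e^{i\eta z}d\mu=\frac12e^{-|z|}$, Fubini's theorem identifies the Fredholm series of $K^\circ$ term by term with that of $\frac12e^{-|z-z'|}V(z')$ for Lebesgue measure. For complex $V\in L^1(\R)$, the Jost--Pais formula \cite{JP,GM} states that this series equals $\frac12(\psi_+\psi_-'-\psi_+'\psi_-)$. Here $\psi_\pm''=(1+V)\psi_\pm$ and $e^{\pm z}\psi_\pm\to1$ at $\pm\infty$. Rescaling proves the first claim.

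Let $u\ne0$ be bounded with $u+K^\circ u=0$. Define elements of $L^2$ by
\[
\hat\phi=\frac u{1+\eta^2},\qquad\rho=\frac{ig\phi}{z-c},\qquad w=\big(i(z-c)-\eps^3\p_z^2\big)^{-1}\rho.
\]
Then $\hat w=-K^\circ u=u$, which proves the second claim.
\end{proof}

The vertical derivative in the moving frame is $\Gamma=k(\p_z+it)$. Let $K_j$ be the kernel \eqref{eq:K} with $g$ replaced by $g_j(z)=T^{(j+1)}(z/k)$. For $L\ge1/\eps$ set
\[
\cE_n(t)=\|\Gamma^nw\|_{L^2}+L\|\Gamma^n\rho\|_{L^2},\qquad
J_n(\eta)=\|\widehat{\Gamma^nw}(\cdot,\eta)\|_{L^2(0,\infty)}.
\]

\begin{lem}\label{lem:PW}
Let $T'\in W^{N,\infty}$ and $\eps>0$, and let $D(g,\cdot,\eps)$ have no zero in $\C_+$. Suppose that $\cR$ majorizes $(I+K)^{-1}$ and $\cS$ majorizes $(I+K)^{-1}K_j$ for $1\le j\le N$, with $\cR,\cS$ independent of $c$. Then for $n\le N$
\[
J_n\lesssim\cE_n(0)\,\cR1+\sum_{j<n}\cS J_j,\qquad
\cE_n(t)\lesssim\cE_n(0)+L\|T'\|_n\sum_{j\le n}\int J_j\,d\mu .
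\]
\end{lem}

\begin{proof}
Define $u=(I+K)^{-1}f$ for all $c\in\C_+$. Then $e^{-ia\eta}u$ is holomorphic in $c$, and for large $\gamma$ it is the Laplace transform of $\hat w(\cdot,\eta)$. By \eqref{eq:M}, $\|F(\cdot,\eta)\|_{L^2}\le3\cE_0(0)$ for every $\eta$. Plancherel's theorem and Minkowski's inequality give
\[
\sup_{\gamma>0}\|u(\cdot+i\gamma,\eta)\|_{L^2(\R)}\lesssim\cE_0(0)\,(\cR1)(\eta).
\]
The Paley--Wiener theorem and uniqueness of Laplace transforms now yield the bound for $J_0$.

The operator $\Gamma$ commutes with everything in \eqref{eq:mode} except $g$. Hence the transforms $u_n$ of $\Gamma^nw$ solve
\[
(I+K)u_n=f_n-\sum_{j=1}^n\binom njK_ju_{n-j},
\]
where $f_n$ is formed from the data of $\Gamma^n(w,\rho)$. The same argument bounds $J_n$ inductively.

Finally,
\[
e^{izt}\Gamma^n\rho(t)=\Gamma^n\rho(0)-\sum_{j=0}^n\binom njg_{n-j}\int_0^te^{izt'}\Gamma^j\phi(t')\,dt' .
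\]
Write $\Gamma^j\phi$ as a Fourier integral and apply Plancherel's theorem in $t'$ at each frequency. This bounds the $L^2$ norm of the last integral by $\int J_j\,d\mu$. By \eqref{eq:M} and Duhamel's formula, $\|\Gamma^nw(t)\|_{L^2}\le\|\Gamma^nw(0)\|_{L^2}+3L\sup_{t'}\|\Gamma^n\rho(t')\|_{L^2}$.
\end{proof}

\subsection{Constant Slope}
For $g\equiv\alpha$ we have $K=\alpha m_\gamma$. This kernel vanishes for $\xi\le\eta$, so $\det(I+\alpha m_\gamma)=1$. In particular $\cW_k\equiv1$. Moreover,
\begin{align}\label{eq:U}
(I+\alpha m_\gamma)^{-1}m_\gamma=U_\gamma,\qquad(I+\alpha m_\gamma)^{-1}=I-\alpha U_\gamma,
\end{align}
where $U_\gamma=e^{-\gamma|\xi-\eta|}U$ and $U$ solves the Volterra equation $U=m-\alpha mU$. Thus $U(\eta,\xi)=0$ for $\eta\ge\xi$, while for $\eta<\xi$
\begin{align}\label{eq:ODE}
-\p_\eta U+\eps^3\eta^2U=V,\qquad\p_\eta V=\frac{\alpha U}{1+\eta^2},\qquad(U,V)|_{\eta=\xi}=(0,1).
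\end{align}
For $\sigma>1$ and $\max(1,1/\eps)\le L\le\infty$ put
\[
\beta=\frac{1+\sigma}2,\qquad\ell(\eta)=1+\min(|\eta|,L),\qquad
A=\begin{cases}\ell^{1-\beta},&\eta\ge0,\\ \ell^\beta,&\eta\le0.\end{cases}
\]
Since $\beta>1$, for finite $L$ we have
\begin{align}\label{eq:A}
L^{1-\beta}\lesssim A\lesssim L^\beta,\qquad\int A\,d\mu\lesssim L^{\beta-1},\qquad\int A\check A\,d\mu\lesssim\log(2L).
\end{align}

\begin{lem}\label{lem:affine}
\textup{(a)} If $\alpha\in\C$, $|\alpha|\le R$ and $|\re\sqrt{1-4\alpha}|\le\sigma$, then $|U|\lesssim_{R,\sigma}A\otimes\check A$.

\textup{(b)} If $\alpha\le0$, then $U\ge0$. If $\alpha=(1-\sigma^2)/4$, then $U(\eta,\xi)\gtrsim|\eta\xi|^\beta$ for $-\eta,\xi\in[1,1/\eps]$, locally uniformly in $\sigma>1$.
\end{lem}

\begin{proof}
Let $\tau=\operatorname{sgn}(\eta)\log\ell$, so that
\[
A(\eta)A(-\xi)=\sqrt{\ell(\eta)\ell(\xi)}\;e^{\frac\sigma2(\tau(\xi)-\tau(\eta))}.
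\]
For $\eta\le\xi$ this is non-decreasing in $L$, so in (a) we may take $L=\max(1,1/\eps)$. Set $Z=(\ell^{-1/2}U,\ell^{1/2}V)$. It suffices to show that
\begin{align}\label{eq:Zgrowth}
|Z(\eta)|\lesssim e^{\frac\sigma2(\tau(\eta_0)-\tau(\eta))}|Z(\eta_0)|,\qquad\eta\le\eta_0\le\xi,
\end{align}
within each of the four intervals cut out by $-L,0,L$.

\step{Step 1 (dissipative region):}
By \eqref{eq:M} and \eqref{eq:ODE},
\[
|U(\eta)|\le|U(\eta_0)|+3L\sup_{[\eta,\eta_0]}|V|,\qquad
\sup_{[\eta,\eta_0]}|V|\le|V(\eta_0)|+R\int_\eta^{\eta_0}|U|\,d\mu .
\]
By Gronwall's lemma, $|U|+L|V|$ grows by a bounded factor on intervals of $\mu$-measure $O(1/L)$. This proves \eqref{eq:Zgrowth} on the two outer intervals, and everywhere if $L=1$.

\step{Step 2 (inviscid region):}
Let $L=1/\eps$ and $0<\pm\eta<L$. Then
\[
-\p_\tau Z=(H_\pm+H_1)Z,\qquad H_\pm=\begin{pmatrix}\pm\frac12&1\\-\alpha&\mp\frac12\end{pmatrix},
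\]
where
\[
\int|H_1|\,d\tau\le\int_{-L}^L\Big(\eps^3\eta^2+\frac{2R}{1+\eta^2}\Big)d\eta\lesssim1 .
\]
We have $H_\pm^2=\lambda^2I$ with $\lambda^2=\frac14-\alpha$. Thus $e^{\tau H_\pm}=\cosh(\lambda\tau)I+\int_0^\tau\cosh(\lambda x)\,dx\,H_\pm$, which is $O(e^{\sigma\tau/2})$ for $\tau\ge0$. Gronwall's lemma gives \eqref{eq:Zgrowth}.

\step{Step 3 (lower bound):}
For $\alpha\le0$, all terms of the Volterra series $U=\sum_n|\alpha|^nm^{n+1}$ are non-negative. In each term use $m\ge(\xi-\eta)G$, $d\mu\ge(1+|\eta|)^{-2}d\eta$, and $G(\eta,\zeta)G(\zeta,\xi)=G(\eta,\xi)$ for $\eta\le\zeta\le\xi$. In the stated range this gives $U\ge e^{-2/3}Y$, where
\[
Y''=\beta(\beta-1)(1+|\eta|)^{-2}Y,\qquad Y(\xi)=0,\quad Y'(\xi)=-1 .
\]
On each half-line $Y$ is a combination of $(1+|\eta|)^\beta$ and $(1+|\eta|)^{1-\beta}$. We find $\sigma Y(0)=(1+\xi)^\beta-(1+\xi)^{1-\beta}$ and $Y'(0)\le0$. Hence $Y(\eta)\ge\frac{\beta-1}\sigma Y(0)(1+|\eta|)^\beta$ for $\eta\le0$.
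\end{proof}

\subsection{Oscillating Slope}
The shear carries perturbations through the frequency $\eta=0$, and an oscillating profile sends part of them back. For a suitable sign this feedback is a positive operator.

\begin{proof}[Proof of Theorems \ref{thm:sharp}(ii) and \ref{thm:rough}(ii)]
Take $k=1$ and $T'(y)=\alpha-\int\cos(\zeta y)\,d\kappa(\zeta)$, with $\alpha\le0$ and a finite measure $\kappa\ge0$. At $c=i\gamma$, \eqref{eq:K} and \eqref{eq:U} give
\[
I+K=(I+\alpha m_\gamma)(I-P_\gamma),\qquad
P_\gamma(\eta,\xi)=\frac12\sum_\pm\int U_\gamma(\eta,\xi\pm\zeta)\,d\kappa(\zeta)\ge0 .
\]
On $L^2(\mu)$ the operator $P_\gamma$ is compact, is norm continuous in $\gamma$, and tends to $0$ as $\gamma\to\infty$. Its spectral radius is therefore continuous. By the Krein--Rutman theorem, the spectral radius is an eigenvalue whenever it is positive. Suppose that for some $\gamma>0$ and some interval $\Omega$
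\begin{align}\label{eq:gain}
\mu(\Omega)\inf_{\Omega\times\Omega}P_\gamma>1.
\end{align}
Then the spectral radius exceeds $1$, so it equals $1$ at a larger $\gamma$. There $D$ vanishes, and Lemma \ref{lem:det} yields exponential instability.

For Theorem \ref{thm:sharp}(ii), let $\alpha=(1-\sigma^2)/4$ and let $\kappa$ be the mass $C_\sigma n^{-\sigma}$ at $n$. Take $\gamma=1/n$ and $\Omega=[-2n/3,-n/3]$. By Lemma \ref{lem:affine}(b), the left side of \eqref{eq:gain} is $\gtrsim n^{-1}C_\sigma n^{-\sigma}n^{2\beta}=C_\sigma$. So a large $C_\sigma$ suffices.

For Theorem \ref{thm:rough}(ii), take $\alpha=0$, $L=\nu^{-1/3}$, $\gamma=1/L$ and $\Omega=[0,1]$. On $\Omega\times\Omega$ we have $m_\gamma(\eta,\xi+\zeta)\gtrsim\zeta$ for $2\le\zeta\le4L$. Hence \eqref{eq:gain} holds once $\int_{[2,4L]}\zeta\,d\kappa\ge C$, with $C$ absolute. We choose $\kappa$ as follows:
\begin{itemize}
\item for $s<1$, the mass $C/(2L)$ at $2L$;
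\item for $s=1$, the density $C\zeta^{-2}/\log(2L)$ on $[2,4L]$;
\item for $s>1$, the mass $C/2$ at $2$.
\end{itemize}
In each case $\|T'\|_s\lesssim\delta_s(\nu)$. For $s=1$ this uses the boundedness of the sine integral.
\end{proof}

\section{The Inviscid Spectrum Decides Stability}\label{sec:large}

\subsection{Variable Slope}
We compare $K$ with the kernel of the constant slope $\alpha=g(a)$. Set
\begin{gather*}
r=K-\alpha m_\gamma,\qquad\Theta(\eta,\xi)=(1+(\eta-\xi)_+)^{1-s},\\
\Lambda_s=L^{1-s}\quad(s<1),\qquad\Lambda_1=\log(2L).
\end{gather*}
In this subsection $k\ge1$ may be any real number, $\eps\ge0$ is arbitrary, and $T'$ may be complex.

\begin{lem}\label{lem:freeze}
If $s>1$, then $|r|\lesssim_sk^{-1}\|T'\|_s\Theta$. If $0<s\le1$ and $L\ge\max(1,1/\eps)$, then $|r|\lesssim_s\|T'\|_s\Lambda_s$.
\end{lem}

\begin{proof}
Let $b(\zeta)=m_\gamma(\eta,\xi+\zeta/k)$. It vanishes for $\zeta\le k(\eta-\xi)$. From $0\le\p_\xi m\le1$ and $0\le m\le\min((\xi-\eta)_+,M)$ we get
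\[
\|b'\|_{L^\infty}\le1/k,\qquad\|b'\|_{L^1}\le2M(\eta).
\]
Take a Littlewood--Paley decomposition $T'=\sum_{j\ge0}\Delta_jT'$, with spectra in $\{|\zeta|\le2^{j+1}\}$ and $\|\Delta_jT'\|_0\lesssim2^{-js}\|T'\|_s$. Let $\chi\in C_c^\infty(-4,4)$ equal $1$ on $[-3,3]$, and put $b_j=(b-b(0))\chi(2^{-j}\cdot)$. Then
\begin{align}\label{eq:LP}
r(\eta,\xi)=\sum_{j\ge0}\big[b_j(-i\p)\Delta_jT'\big](a/k).
\end{align}
By dilation and \eqref{eq:mult}, for $1<p\le\infty$,
\begin{align}\label{eq:bj}
\|b_j\|_\cM\lesssim_p2^{j(1-1/p)}\|b'\|_{L^p(|\zeta|\le2^{j+2})}.
\end{align}
If $s>1$, take $p=\infty$ and note that $b_j=0$ when $2^{j+2}\le\eta-\xi$. Summing $k^{-1}2^{j(1-s)}$ over the remaining $j$ gives the first claim.

If $s\le1$, take $p=\infty$ for $2^j\le L$. For $2^j>L$ take $1/p=1-s/2$ and use $\|b'\|_{L^p}\lesssim L^{1/p}$. The second claim follows from
\[
\sum_{2^j\le L}2^{j(1-s)}+L^{1-s/2}\sum_{2^j>L}2^{-js/2}\lesssim\Lambda_s.\qedhere
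\]
\end{proof}

In the rest of this section we assume $\sigma<s\le\sigma+1=2\beta$, as we may after decreasing $s$. Let $\cG$ be the set of complex functions $h$ with $\|h\|_s\le R$ and $|\re\sqrt{1-4h}|\le\sigma$ pointwise. It is invariant under translations and under $h\mapsto h(\cdot/k)$. By the Arzel\`a--Ascoli theorem it is compact for locally uniform convergence. Constants may now depend on $s,\sigma,R$. Define
\[
B=\begin{cases}\ell^{\beta-1},&\eta\ge0,\\ \ell^{\beta-s},&\eta\le0.\end{cases}
\]
Since $AB\le(1+|\eta|)^{1+\sigma-s}$ and $s>\sigma$, we have $\int AB\,d\mu\lesssim1$ uniformly in $L\le\infty$.

\begin{lem}\label{lem:factor}
Let $T'\in\cG$ and $Q=(I-\alpha U_\gamma)r$. Then $I+K=(I+\alpha m_\gamma)(I+Q)$ and
\begin{align}\label{eq:Q}
|Q|\lesssim k^{-1}\|T'\|_s\,A\otimes B,\qquad|D(g,c,\eps)-1|\lesssim k^{-1}\|T'\|_s .
\end{align}
Moreover, $(g,\gamma,\eps)\mapsto D(g,i\gamma,\eps)$ extends continuously to the compact space $\cG\times[0,\infty]\times[0,1]$.
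\end{lem}

\begin{proof}
The factorization follows from \eqref{eq:U}, and it gives $D=\det(I+Q)$. By Lemmas \ref{lem:affine} and \ref{lem:freeze} and by \eqref{eq:Had}, the bounds \eqref{eq:Q} follow from
\begin{align}\label{eq:Theta}
\Theta\le A\otimes B,\qquad\int\check A(\eta)\Theta(\eta,\xi)\,d\mu(\eta)\lesssim B(\xi).
\end{align}
We prove these using $1<\beta<s\le2\beta$. Write $x=\ell(\eta)$ and $X=\ell(\xi)$.

\step{Step 1 (pointwise bound):}
Projecting $\eta$ and $\xi$ onto $[-L,L]$ does not decrease $\Theta$, so assume that they lie there.
\begin{itemize}
\item If $\eta,\xi\ge0$, then $1+(\eta-\xi)_+\ge x/X$, so $\Theta\le(X/x)^{\beta-1}$.
\item If $\eta\le0\le\xi$, then $\Theta=1\le x^\beta X^{\beta-1}$.
\item If $\xi\le0\le\eta$, then $1+\eta-\xi\ge\max(x,X)$, so $\Theta\le x^{1-\beta}X^{\beta-s}$.
\item If $\eta,\xi\le0$, then $1+(\eta-\xi)_+\ge X/x$, so $\Theta\le(x/X)^{s-\beta}\le x^\beta X^{\beta-s}$.
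\end{itemize}

\step{Step 2 (integral bound):}
For $\xi\ge L$ use \eqref{eq:A}. Since $\Theta$ is non-decreasing in $\xi$, it remains to treat $|\xi|\le L$. On $\eta\ge0$ we have $\check A\,d\mu\lesssim(1+\eta)^{\beta-2}d\eta$.

If $\xi\ge0$, the regions $\eta\le2X$ and $\eta\ge2X$ contribute $O(X^{\beta-1})$ and $O(X^{\beta-s})$. If $\xi\le0$, the regions $\eta\ge0$, $\xi/2\le\eta\le0$ and $\eta\le\xi/2$ contribute $O(X^{\beta-s})$, $O(X^{1-s})$ and $O(X^{-\beta})$. Each contribution is $O(B(\xi))$.

\step{Step 3 (continuity):}
Take $a=0$, $k=1$ and $L=\infty$, and fix $\eta,\xi$. The series \eqref{eq:LP} converges uniformly for $(g,\gamma,\eps)\in\cG\times[0,\infty)\times[0,1]$, and we use it to define $r$ at $\gamma=0$. The function $b'\in L^\infty_{\rm loc}$ depends continuously on $(\gamma,\eps)$. By \eqref{eq:bj}, each term is the integral of $g$ against an $L^1$ function depending continuously on $(\gamma,\eps)$. So $r(\eta,\xi)$ is continuous in $(g,\gamma,\eps)$.

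The same holds for $U_\gamma$, by \eqref{eq:ODE}. Dominated convergence, justified by \eqref{eq:Theta} and Hadamard's bound, transfers this to $Q$ and to $\det(I+Q)$. At $\gamma=\infty$ we have $D\to1$ uniformly.
\end{proof}

\subsection{Stability and Amplification}

\begin{lem}\label{lem:mode}
Let $T'\in\cG\cap W^{N+s,\infty}$ and $\max(1,1/\eps)\le L<\infty$. If $|D(g,\cdot,\eps)|\ge d>0$ on $\C_+$, then for $n\le N$
\[
\cE_n(t)\lesssim L^\sigma\log^n(2L)\sum_{j\le n}\cE_j(0).
\]
The constant also depends on $d$, $N$ and $\|T'\|_{N+s}$.
\end{lem}

\begin{proof}
By \eqref{eq:Had}, \eqref{eq:Q} and Lemma \ref{lem:affine}, the operator $(I+K)^{-1}=(I+Q)^{-1}(I-\alpha U_\gamma)$ is majorized by
\[
\cR=(I+CA\otimes B)(I+CA\otimes\check A).
\]
Write $K_j=g_j(a)m_\gamma+r_j$, where $|r_j|\lesssim\Theta$ by Lemma \ref{lem:freeze}. Then
\[
(I+K)^{-1}K_j=(I+Q)^{-1}\big(g_j(a)U_\gamma+(I-\alpha U_\gamma)r_j\big)
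\]
is majorized by $\cS=CA\otimes(\check A+B)$. By \eqref{eq:A}, $\cR1\lesssim L^{\beta-1}A$ and $\cS A\lesssim\log(2L)A$. Lemma \ref{lem:PW} and induction give
\[
J_n\lesssim L^{\beta-1}\log^n(2L)\,A\sum_{j\le n}\cE_j(0).
\]
The second estimate of that lemma concludes the proof, because $L\cdot L^{\beta-1}\int A\,d\mu\lesssim L^{2\beta-1}=L^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
Choose $R$ with $T'\in\cG$, and assume \eqref{eq:P}. By \eqref{eq:Q} there is $k_0$ such that $|D|\ge\frac12$ for all $k\ge k_0$ and all $c,\eps$. For $k<k_0$, the uniform continuity in Lemma \ref{lem:factor}, applied to the translates of $g$, shows that
\[
\sup_{c\in\C_+}|D(g,c,\eps)-D(g,c,0)|\to0\qquad\text{as }\nu\to0.
\]
By Lemma \ref{lem:det}, $|D|$ is thus bounded below uniformly in $k$, $c$ and $\nu\le\nu_0$. Apply Lemma \ref{lem:mode} with $L=\nu^{-1/3}$, multiply by $k^{N-n}$, and sum the squares over $n$ and over the modes. This proves \eqref{eq:main}. The same uniform continuity, with $\sigma$ and $R$ slightly enlarged, shows that \eqref{eq:P} is an open condition.

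If $\cW_k(c)=0$, Hurwitz's theorem provides zeros of $D(g,\cdot,\eps)$ tending to $kc$ as $\eps\to0$. Lemma \ref{lem:det} then gives (ii).
\end{proof}

\begin{rem}\label{rem:slow}
If $T'(y)=h(y/\lambda)$ with a real $h\in\cG$ and $\lambda\ge1$, then \eqref{eq:Q} gives $|D-1|\lesssim1/(k\lambda)$. So for large $\lambda$, \eqref{eq:P} holds and \eqref{eq:main} is valid with $\nu_0=1$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
We use one large $k$, independent of $\nu$, for which $|D|\ge\frac12$. Solutions in this mode are bounded, so \eqref{eq:K} holds on all of $\C_+$. Let $\nu$ be so small that $L=1/\eps\ge4$. Choose $a$, depending on $\nu$, with $\alpha=g(a)<0$ so close to $\inf g$ that Lemma \ref{lem:affine}(b) gives
\[
U(\eta,\xi)\gtrsim L^{2\beta}\qquad\text{for }-\eta,\xi\in[L/4,L].
\]
Take $c=a+i/L$, $\rho(0)=0$ and $\hat w(0,\xi)=e^{-ia\xi}1_{[L/2,L]}(\xi)$. Then
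\[
f(\eta)=\int_{L/2}^Le^{-(\xi-\eta)/L}G(\eta,\xi)\,d\xi
\]
satisfies $0\le f\le L$, and $f\gtrsim L$ on $[L/4,L/2]$. Hence $u^0=f+|\alpha|U_\gamma f$ obeys $0\le u^0\lesssim L^\beta A$ everywhere and $u^0\gtrsim L^{2\beta}$ on $[-L,-L/4]$.

Since $u=(I+Q)^{-1}u^0$, \eqref{eq:Had} and \eqref{eq:Q} give $|u-u^0|\lesssim k^{-1}L^\beta A\lesssim k^{-1}L^{2\beta}$. For large $k$ we conclude that
\[
L^{2\beta+1/2}\lesssim\|u\|_{L^2(d\eta)}\le L\sup_t\|w(t)\|_{L^2}.
\]
As $\|w(0)\|_{L^2}\le L^{1/2}$, the amplification is $\gtrsim L^\sigma=(\nu k^2)^{-\sigma/3}$.
\end{proof}

\subsection{Marginal Profiles}
It remains to move a boundary zero of the Wronskian into $\C_+$ by a real perturbation. As in \cite{M}, the relevant quantity is the jump of the Reynolds stress $\im(\bar\psi\psi')$ across the critical layer.

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Enlarge $R$, and enlarge $\sigma<s$ slightly, so that $\cG$ contains all the perturbed functions below.

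\step{Step 1 (a limiting profile):}
By \eqref{eq:Q} there are a fixed $k$ and points $a_n+i\gamma_n$ with $D(g(\cdot+a_n),i\gamma_n,0)\to0$. Along a subsequence, $g(\cdot+a_n)\to g_*$ in $\cG$ and $\gamma_n\to\gamma_*<\infty$. Then $D(g_*,i\gamma_*,0)=0$.

It suffices to find an arbitrarily small real $h\in C_c^\infty$ with $D(g_*+h,i\gamma,0)=0$ for some $\gamma>0$. Indeed, by Hurwitz's theorem the Wronskian $\cW_k$ of $T'(y)+h(ky-a_n)$ then has a zero in $\C_+$ for large $n$. If $\gamma_*>0$, take $h=0$. From now on $\gamma_*=0$.

\step{Step 2 (the transfer matrix):}
Fix non-zero bump functions $h_\pm\ge0$ supported in $\pm(1,2)$. Fix also a real $h_0\in C_c^\infty(-1,1)$ with $h_0(0)=1$. Consider complex $\tilde g$ that are bounded in $W^{s,\infty}$, uniformly close to $g_*$, and equal to $g_*$ outside $(-1,1)$. For small real $\lambda_\pm$ we study
\[
\psi''=\Big(1-\frac{\tilde g+\lambda_+h_++\lambda_-h_-}{(z-i\gamma)^2}\Big)\psi .
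\]
Let $X_\pm(\lambda_\pm,\gamma)=(\psi_\pm,\psi_\pm')(\pm1)$, and let $S(\tilde g,\gamma)\in SL_2(\C)$ be the transfer matrix from $-1$ to $1$. With $[X,Y]=X_1Y_2-X_2Y_1$, Lemma \ref{lem:det} gives, for $\gamma>0$,
\begin{align}\label{eq:transfer}
2D(\tilde g+\lambda_+h_++\lambda_-h_-,i\gamma,0)=[X_+,SX_-].
\end{align}
The vectors $X_\pm$ do not involve the singular point. They are continuous up to $\gamma=0$, where they are real and non-zero. Differentiating the equation at $\gamma=0$ gives
\[
[X_\pm,\p_{\lambda_\pm}X_\pm]=\pm\int h_\pm\psi_\pm^2z^{-2}\,dz\ne0 .
\]
So the direction of $X_\pm$ turns strictly monotonically with $\lambda_\pm$.

In particular, two nearby values of $\lambda_\pm$ give a basis of $\C^2$. Hence \eqref{eq:transfer} expresses $S$ through four values of $D$. By Lemma \ref{lem:factor}, $S$ extends to $\gamma=0$, jointly continuously in $(\tilde g,\gamma)$. The matrix $S_\lambda=S(g_*+\lambda h_0,0)$ is holomorphic near $\lambda=0$, as a uniform limit of holomorphic functions. Put $X_\pm^0=X_\pm(0,0)$. By Step 1, $S_0X_-^0$ is a non-zero multiple of $X_+^0$.

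\step{Step 3 (the Reynolds stress):}
For real $\lambda$ define a real quadratic form on $\R^2$ by
\[
q_\lambda(X)=\frac1{2i}[\overline{S_\lambda}X,S_\lambda X]=\frac1{2i}[X,\overline{S_\lambda}^{\,-1}S_\lambda X].
\]
Then $q_0(X_-^0)=0$. With $\disc(a_1X_1^2+a_2X_1X_2+a_3X_2^2)=a_2^2-4a_1a_3$, we claim that
\begin{align}\label{eq:disc}
\disc q_\lambda=\sin^2\Big(\pi\sqrt{1-4(g_*(0)+\lambda)}\Big).
\end{align}
Suppose first that the real function $\tilde g=g_*+\lambda h_0$ is a polynomial near $0$. We may then deform the path from $-1$ to $1$ to pass below $0$, and let $\gamma\to0$. By reflection, $\overline{S_\lambda}$ is the transfer matrix along a path above $0$. So $H=\overline{S_\lambda}^{\,-1}S_\lambda$ is the monodromy at a regular singular point with exponents $\frac12(1\pm\sqrt{1-4\tilde g(0)})$. Its trace is $-2\cos(\pi\sqrt{1-4\tilde g(0)})$. Since $\disc[X,HX]=(\operatorname{tr}H)^2-4$, this proves \eqref{eq:disc}.

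In general, let $P$ be the Taylor polynomial of $\tilde g$ at $0$ of degree $\lceil s\rceil-1$. The functions $\tilde g+\chi(n\,\cdot)(P-\tilde g)$ are bounded in $W^{s,\infty}$ and converge uniformly to $\tilde g$. Thus \eqref{eq:disc} follows from the continuity of $S$.

\step{Step 4 (change of sign):}
We show that $q_\lambda(X)$ takes both signs in every neighborhood of $(0,X_-^0)$. Suppose instead that it is non-negative in one; the non-positive case is symmetric. Then $q_0$ is positive semi-definite with $X_-^0$ in its kernel, so $\disc q_0=0$. By \eqref{eq:disc}, $\sqrt{1-4g_*(0)}$ is an integer, and $\disc q_\lambda\gtrsim\lambda^2$ for small $\lambda<0$.

If $q_0\equiv0$, non-negativity forces $\p_\lambda q_\lambda|_{\lambda=0}$ to vanish near $X_-^0$, hence identically. Then $\disc q_\lambda=O(\lambda^4)$, a contradiction. If $q_0\not\equiv0$, its kernel is $\R X_-^0$. For small $\lambda<0$ the form $q_\lambda$ is indefinite. The unit vectors where it is negative approach that kernel as $\lambda\to0$, again a contradiction.

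\step{Step 5 (an unstable mode):}
Let $\Pi(X)=[X_+^0,X]/(X_+^0\cdot X)$, with the bilinear dot product. This is a coordinate for complex lines near $\C X_+^0$. For small parameters, \eqref{eq:transfer} with $\tilde g=g_*+\lambda h_0$ vanishes exactly when
\[
\Phi=\Pi(SX_-)-\Pi(X_+)
\]
does. At $\gamma=0$, the function $\Pi(X_+)$ is real, strictly increasing in $\lambda_+$, and zero at $\lambda_+=0$. Moreover, $\im\Phi$ then has the sign of $q_\lambda(X_-)$.

Fix a small $\delta>0$. By Steps 2 and 4, there are segments $\Sigma$ in the $(\lambda,\lambda_-)$ plane, arbitrarily near the origin, at whose ends $q_\lambda(X_-)$ has strictly opposite signs. Take $\Sigma$ so near the origin that $\mp\re\Phi>0$ on $\Sigma\times\{\lambda_+=\pm\delta\}$.

Thus $\re\Phi$ has opposite signs on one pair of sides of the rectangle $\Sigma\times[-\delta,\delta]$, and $\im\Phi$ has opposite signs on the other pair. These strict signs persist for small $\gamma>0$. The Poincar\'e--Miranda theorem gives a zero of $\Phi$ in the rectangle, and $h=\lambda h_0+\lambda_+h_++\lambda_-h_-$ is as required.
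\end{proof}

\section{Rough Temperature Profiles}\label{sec:rough}

We finally prove stability below the thresholds $\delta_s(\nu)$. The delicate case is $s=0$. There $K$ contains a Hilbert transform of $g$, which $\|g\|_0$ does not control. That term turns out to have rank one and a purely imaginary coefficient.

\begin{proof}[Proof of Theorem \ref{thm:rough}(i)]
Let $L=\nu^{-1/3}$ and $\delta=\|T'\|_s/\delta_s(\nu)$. We assume that $\delta$ is small in terms of $s$.

\step{Step 1 ($s>1$):}
Fix $\sigma\in(1,s)$ and $R=1$. For small $\delta$ we have $T'\in\cG$, and \eqref{eq:Q} gives $|D|\ge\frac12$ for all $k,c,\eps$. Lemma \ref{lem:mode} then applies for every $\nu\le1$.

\step{Step 2 ($0<s\le1$):}
Put $p(\eta)=1+\min(\eta_+,L)/\Lambda_s$. We have $m\le\min((\xi-\eta)_+,3L)$ and $\Lambda_s\delta_s(\nu)\lesssim1$. Lemma \ref{lem:freeze} therefore gives
\[
|K|\lesssim\delta\,\check p\otimes p,\qquad\int p\check p\,d\mu\lesssim1+\frac{\log(2L)}{\Lambda_s}\lesssim1 .
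\]
By \eqref{eq:Had}, $|D|\ge\frac12$, and $\cR=I+C\check p\otimes p$ majorizes $(I+K)^{-1}$. In particular,
\begin{align}\label{eq:R1}
\int\cR1\,d\mu\lesssim1 .
\end{align}

\step{Step 3 ($s=0$, the singular part):}
Now put $p(\eta)=(1+|\eta|)^{1/4}$. We claim that there is a real number $\lambda=\lambda(c)$ with
\begin{align}\label{eq:rankone}
|K-i\lambda M\otimes1|\lesssim\delta\,p\otimes p .
\end{align}
For $\gamma\ge1$ take $\lambda=0$. For $\gamma<1$ let
\[
\varphi(x)=\tfrac12+\tfrac12\max(-1,\min(x/L,1)),\qquad\varphi_\gamma=e^{-\gamma|\cdot|}\varphi .
\]
By \eqref{eq:M}, the function $x\mapsto m(\eta,\eta+x)-M(\eta)\varphi(x)$ has $L^2$ norm $O(L^{3/2})$, and its derivative has $L^2$ norm $O(L^{1/2})$. By \eqref{eq:mult} its $\cM$ norm is $O(L)$. Multiplying by $e^{-\gamma|x|}$ and translating, we get
\[
\|m_\gamma(\eta,\xi+\cdot)-M(\eta)\varphi_\gamma(\cdot+\xi-\eta)\|_\cM\lesssim L .
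\]
The derivative of $\varphi_\gamma$ is uniformly bounded in $L^1\cap L^2$. So $\varphi_\gamma(\cdot+\xi-\eta)-\varphi_\gamma$ has $L^2$ norm $O(|\xi-\eta|^{1/2})$, and by \eqref{eq:mult} its $\cM$ norm is $O(|\xi-\eta|^{1/4})$.

Finally, $\varphi_\gamma-\frac12e^{-\gamma|\cdot|}$ is real and odd. This multiplier therefore maps the real function $g$ to a purely imaginary one, whose value at $a$ we call $i\lambda$. Since $M\le3L$ and $L\|g\|_0=\delta$, the claim follows.

\step{Step 4 ($s=0$, inversion):}
Let $\bar M=\int M\,d\mu>0$. Whatever the size of $\lambda\in\R$, the operator
\[
(I+i\lambda M\otimes1)^{-1}=I-\frac{i\lambda}{1+i\lambda\bar M}\,M\otimes1
\]
is majorized by $\cP=I+\bar M^{-1}M\otimes1$. We have $M\gtrsim1/\eps$ for $|\eta|\le1/\eps$. Together with \eqref{eq:M}, this gives
\[
\int pM\,d\mu\lesssim\eps^{-1}\min(1,\eps^{-1})\lesssim\bar M,\qquad\text{hence}\qquad\int p\,\cP p\,d\mu\lesssim1 .
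\]
By \eqref{eq:rankone}, $I+K=(I+i\lambda M\otimes1)(I+\tilde Q)$ with $|\tilde Q|\lesssim\delta(\cP p)\otimes p$. For small $\delta$, \eqref{eq:Had} shows that $D\ne0$ and that
\[
\cR=\big(I+C(\cP p)\otimes p\big)\cP
\]
majorizes $(I+K)^{-1}$. Since $p\ge1$, \eqref{eq:R1} holds again.

\step{Step 5 (conclusion for $s\le1$):}
Lemma \ref{lem:PW} and \eqref{eq:R1} give the bound for $E_0$. If $T'\in W^{s',\infty}$ with $s'>N$, apply Lemma \ref{lem:freeze} to $T^{(j+1)}$ with the exponent $\min(s'-N,\frac12)$. This shows that $|K_j|\lesssim L\|T'\|_{s'}$ for $j\le N$. We may thus take $\cS=CL\|T'\|_{s'}(\cR1)\otimes1$, and induction in Lemma \ref{lem:PW} gives the bound for $E_N$.
\end{proof}

\begin{rem}\label{rem:Z}
Suppose that $T'=\int e^{i\zeta y}d\kappa(\zeta)$ with $\int(1+|\zeta|)^Nd|\kappa|\le\nu^{1/3}/10$. This is weaker than \eqref{eq:Z}. By \eqref{eq:K} and \eqref{eq:M}, $|K|$ and $|K_j|$, $j\le N$, are at most $3/10$. Since $\frac3{10}\mu(\R)<1$, the Neumann series and Lemma \ref{lem:PW} give $E_N(t)\le C_NE_N(0)$, with no loss in $\nu$.
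\end{rem}

\end{document}
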